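\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{definition}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Classification of maximal bounded subgroups]{Classification of maximal bounded subgroups in the densely valued case}
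\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to conjugacy the maximal bounded subgroups of a split semisimple group over a complete densely valued field. Equivalently, we classify the orbits on the metric completion of its Bruhat--Tits building. Over an algebraically closed field such as $\Cp$, the classes correspond to homomorphisms from one universal pro-solvable group to the reduction of the given group. We also describe them by Lie algebra data when the residue characteristic is zero or very good.
\end{abstract}
\maketitle

\section{Introduction}

One of the first aims of the theory of buildings was to find the maximal compact subgroups of a semisimple group over a local field. Iwahori and Matsumoto studied split groups in \cite{IM}, and Bruhat and Tits developed the general theory in \cite{BT}. They also treated fields with a dense value group, such as $\Cp$. In that case they showed that the maximal bounded subgroups are the stabilizers of the points of the \emph{metric completion} of the building \cite[\S 8.2]{BT}. If the field is spherically complete, then the building of a split group is complete, and the conjugacy classes can be read off from one apartment. Otherwise it is not complete (see \cite[\S 7.5]{BT} and \cite{MSSS}). The new points lie in no apartment, and the problem of classifying their orbits remains.

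Some cases of type $A$ are understood. For $\mathrm{PGL}_2$ over an algebraically closed field, the new points are Berkovich's points of type 4 \cite{Ber}. For $\mathrm{PGL}_n$, the points of the completion are the homothety classes of ultrametric norms on an $n$-dimensional space, so the problem is to classify normed spaces. Dimension two is classical, and Ishizuka \cite{Ish} treated dimensions three and four by embedding a space in its spherical completion. We know of no earlier classification for the remaining root systems.

In this paper we solve the problem for all split semisimple groups. Our main results are Theorems \ref{Teo_1}, \ref{Teo_2} and \ref{Teo_3}. Non-split groups are not considered.

Let $K$ be a complete non-archimedean field with residue field $k$, whose value group $\Gamma=|K^\times|$ is dense in $\Rp$. Let $H$ be a split semisimple group, with Borel subgroup $B=TN$. Fix a spherically complete immediate extension $\Omega$ of $K$. Since $K$ and $\Omega$ have the same graded ring $\kk$, the graded ring $C$ of $\Omega\otimes_K\Omega$ turns out to be a Hopf algebra over $\kk$. A \emph{parameter} consists of a point $\lambda$ of the standard apartment and a homomorphism $\rho:\Spec C\lra N_\kk$ which is homogeneous with respect to $\lambda$. The precise definition is in \S\ref{Sub_par}.

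\begin{Teo}\label{Teo_1}
The conjugacy classes of maximal bounded subgroups of $H(K)$ are in bijection with the isomorphism classes of parameters. If $P$ corresponds to $(\lambda,\rho)$, then reduction maps $P$ onto the automorphism group of $(\lambda,\rho)$. Moreover, $P$ fixes a point of the building itself if and only if $\rho$ is trivial.
\end{Teo}

The statement takes a more familiar form if $K$ has an \emph{angular component}, that is, a homomorphism $K^\times\lra k^\times$ extending the residue map on units. One exists if $k$ is algebraically closed or if $\Gamma$ is free. Put $\Lambda=\Rp/\Gamma$, and let $D=\Spec k[\Lambda]$ be the diagonalizable group with character group $\Lambda$.

\begin{Teo}\label{Teo_2}
Assume that $K$ has an angular component. There is a group scheme $\GG=U\rtimes D$ over $k$, with $U$ pro-unipotent, such that the following holds for every $H$. The conjugacy classes of maximal bounded subgroups of $H(K)$ are in bijection with the $H(k)$-conjugacy classes of homomorphisms
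\[
\varphi:\GG\lra H_k
\]
which factor through a Borel subgroup defined over $k$. The subgroup corresponding to $\varphi$ maps onto the centralizer of $\varphi$ in $H(k)$. If $K$ is algebraically closed, then every homomorphism $\GG\lra H_k$ factors through a Borel subgroup.
\end{Teo}

These homomorphisms can be listed. For $r>0$ consider the $k$-vector space
\[
\EE_r=\{a\in\Omega\mid \dist(a,K)\leq r\}\,/\,\{a\in\Omega\mid \dist(a,K)<r\}.
\]
Up to isomorphism it depends only on the class $\delta$ of $r$ in $\Lambda$. We denote it by $E_\delta$ and put $E=\bigoplus_\delta E_\delta$. Let $\hh=\Lie H_k$. A \emph{quasi-logarithm} is a conjugation equivariant morphism $\ell:H_k\lra\hh$ with $\ell(1)=0$ whose differential at $1$ is the identity. One exists if $k$ has characteristic zero, or if $H$ is simply connected and the characteristic is very good \cite[\S 9.3]{BR}.

\begin{Teo}\label{Teo_3}
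Assume that $K$ is algebraically closed and that $H_k$ has a quasi-logarithm. Then the conjugacy classes of maximal bounded subgroups of $H(K)$ are in bijection with the $H(k)$-conjugacy classes of pairs $(s,\theta)$, where
\begin{description}
\item[(i)] $s:D\lra H_k$ is a homomorphism, with weight spaces $\hh_\delta\subseteq \hh$, and
\item[(ii)] $\theta\in\bigoplus_\delta\hh_\delta\otimes_k E_\delta$ lies in $\Lie(N')\otimes_k E$ for the unipotent radical $N'$ of some Borel subgroup.
\end{description}
The subgroup corresponding to $(s,\theta)$ maps onto the centralizer of $(s,\theta)$ in $H(k)$. If $K$ has a countable dense subset, as $\Cp$ does, then every $E_\delta$ has dimension $2^{\aleph_0}$.
\end{Teo}

\begin{Cor}\label{Cor_1}
Let $K$ be a perfectoid field with tilt $K^\flat$. For every $H$ there is a bijection between the conjugacy classes of maximal bounded subgroups of $H(K)$ and of $H(K^\flat)$, which preserves the quotient groups in Theorem \ref{Teo_1}.
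\end{Cor}

We study a point of the completed building through its descent cocycle for $\Omega/K$. Descent from a large extension was applied to buildings by R\'emy, Thuillier and Werner \cite{RTW}. Graded reduction is used systematically by Temkin \cite{Tem}, and the idea that a groupoid can reduce to a unipotent group appears in the ramification theory of Abbes and Saito \cite{AS}. Here the cocycle can be taken in $N$, and this lets us argue with one root group at a time.

\section{Preliminaries}

For normed spaces we refer to \cite{vR} and \cite{PGS}, and for split groups over $\Z$ to \cite{Jan}. All norms are ultrametric. The existence of $\Omega$ is due to Krull; see \cite{Kap}.

\subsection{The Hopf algebra of a spherical completion}

Tensor products are algebraic and carry the norm $\|z\|=\inf\max_i\|v_i\|\|w_i\|$, where the infimum is over the expressions $z=\sum v_i\otimes w_i$. They preserve isometric embeddings and quotient norms. We need two further standard facts.
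\begin{description}
\item[(N1)] If $S\subseteq\Omega$ is a finite dimensional $K$-subspace containing $1$ and $t>1$, then there is a $K$-linear map $\pi:S\lra K$ with $\pi(1)=1$ and $\|\pi\|\leq t$.
\item[(N2)] In a finite dimensional normed space over $\Omega$, every subspace has an orthogonal basis, and any such basis extends to an orthogonal basis of the whole space.
\end{description}

For a normed space $V$ let $\gr V=\bigoplus_{r>0}V_{\leq r}/V_{<r}$. Then $\kk=\gr K=\gr\Omega$ is a domain in which every nonzero homogeneous element is a unit. By (N2),
\begin{equation}\label{eq_gr}
\gr(V\otimes_\Omega V')=\gr V\otimes_\kk\gr V'
\end{equation}
for all normed $\Omega$-spaces $V$ and $V'$.

Put $R=\Omega\otimes_K\Omega$, $C=\gr R$ and $\EE=\gr(\Omega/K)$. For $a\in\Omega$ write $a_{(1)}=a\otimes1$ and $a_{(2)}=1\otimes a$. For $z\in R$ let $z_{(ij)}\in\Omega^{\otimes3}$ be $z$ placed in positions $i$ and $j$. The two maps $\Omega\lra R$ induce the same map $\kk\lra C$, because they agree on $K$. Since $\Omega^{\otimes3}=R\otimes_\Omega R$ isometrically, (\ref{eq_gr}) gives
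\[
\gr\Omega^{\otimes3}=C\otimes_\kk C,
\]
where $z\mapsto z_{(12)}$ and $z\mapsto z_{(23)}$ induce $f\mapsto f\otimes1$ and $f\mapsto1\otimes f$. Similarly $\gr\Omega^{\otimes4}=C^{\otimes 3}$.

The map $z\mapsto z_{(13)}$ therefore induces a coproduct $\Delta:C\lra C\otimes_\kk C$. The multiplication $R\lra\Omega$ induces a counit, and the exchange of the two factors induces an antipode. The axioms of a Hopf algebra are the graded forms of identities between such maps of tensor powers. For example, both $(\Delta\otimes1)\Delta$ and $(1\otimes\Delta)\Delta$ are induced by $z\mapsto z_{(14)}$. Thus $C$ is a commutative graded Hopf algebra over $\kk$.

For $a\in\Omega$, $z\in R$ and $f\in C$ we put
\[
\partial a=a_{(2)}-a_{(1)},\qquad \partial z=z_{(12)}+z_{(23)}-z_{(13)},\qquad \partial f=f\otimes1+1\otimes f-\Delta f.
\]
Note that $\partial\partial a=0$.

\begin{Lema}\label{Le_add}
\begin{description}
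\item[(i)] $\|\partial a\|=\dist(a,K)$ for all $a\in\Omega$.
\item[(ii)] For every $z\in R$ there is $a\in\Omega$ with $\|z-\partial a\|\leq\|\partial z\|$.
\item[(iii)] The map $a\mapsto\partial a$ identifies $\EE$ with $\{f\in C\mid\partial f=0\}$.
\end{description}
\end{Lema}
\begin{proof}
Since $\partial$ vanishes on $K$, we have $\|\partial a\|\leq\dist(a,K)$. Take $\pi$ as in (N1) with $a\in S$. Then $(\pi\otimes1)(\partial a)=a-\pi(a)$, so $\dist(a,K)\leq t\|\partial a\|$. Letting $t\to1$ proves (i).

For (ii), choose $S$ with $z\in S\otimes\Omega$ and put $b=(\pi\otimes1)(z)$. Then
\[
(\pi\otimes1\otimes1)(\partial z)=z-\partial b,
\]
so $\|z-\partial b\|\leq t\|\partial z\|$. Hence there are numbers $r_j$ decreasing to $\|\partial z\|$ and elements $b_j\in\Omega$ with $\|z-\partial b_j\|<r_j$. By (i), $\dist(b_{j+1}-b_j,K)<r_j$. Changing the $b_j$ successively by elements of $K$, we may assume that $|b_{j+1}-b_j|\leq r_j$. As $\Omega$ is spherically complete, there is $a$ with $|a-b_j|\leq r_j$ for all $j$. Then $\|z-\partial a\|\leq r_j$ for all $j$.

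The map in (iii) is injective by (i) and surjective by (ii).
\end{proof}

\begin{Lema}\label{Le_uni}
The comodule $C$ is a directed union of graded subcomodules, each having a finite filtration whose quotients are trivial comodules of rank one.
\end{Lema}
\begin{proof}
For a finite dimensional $K$-subspace $S\subseteq\Omega$ put $C_S=\gr(S\otimes_K\Omega)$. These submodules exhaust $C$. They are subcomodules, since $z\in S\otimes\Omega$ implies $z_{(13)}\in(S\otimes\Omega)\otimes_\Omega R$. If $S=S'\oplus Kb$, then (N2) gives $C_S/C_{S'}=\gr((S/S')\otimes_K\Omega)$. This comodule is generated by the class of $b\otimes1$, which is invariant. We conclude by choosing a complete flag in $S$.
\end{proof}

\subsection{The building}

We regard $H$, $B$, $T$ and $N$ as group schemes over $\Z$. Let $X$ be the character group of $T$, let $\NN$ be the normalizer of $T$, and let $x_\alpha$ be the root homomorphisms. We represent the elements of the Weyl group by fixed elements $w\in\NN(\Z)$. Fix a closed embedding $H\subseteq\mathrm{SL}_n$ over $\Z$ in which $T$ is diagonal, with weights $\chi_1,\ldots,\chi_n$. A subgroup of $H(K)$ is \textbf{bounded} if its matrix entries are bounded.

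The standard apartment is $A=\Hom(X,\Rp)$, with a Euclidean metric in the coordinates $\log\lambda$ which is invariant under the Weyl group. For $F=K$ or $F=\Omega$, the group $\NN(F)$ acts on $A$ by $(t\lambda)(\chi)=|\chi(t)|\lambda(\chi)$ for $t\in T(F)$, and $(w\lambda)(w\chi)=\lambda(\chi)$. The building $\BB(F)$ is a metric space containing $A$, on which $H(F)$ acts by isometries extending this action. We use the following facts from \cite[3.2.3, 7.3.1, 7.4.1, 7.4.18, 7.4.20]{BT}.
\begin{description}
\item[(B1)] For $\lambda,\mu\in A$ and $g\in H(F)$, we have $g\mu=\lambda$ if and only if $g=g'g''$, where $g'$ is a product of elements $x_\alpha(a)$ with $|a|\leq\lambda(\alpha)$, and $g''\in\NN(F)$ satisfies $g''\mu=\lambda$.
\item[(B2)] Any two points lie in $gA$ for some $g\in H(F)$.
\item[(B3)] $\BB(F)=N(F)A$.
\item[(B4)] A group of isometries of $\BB(F)$ with a bounded orbit fixes a point of the metric completion.
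\end{description}
By (B1) and (B2), $\BB(K)$ embeds isometrically in $\BB(\Omega)$.

Let $S$ be a normed $K$-algebra. For an $n\times n$ matrix $m$ over $S$ and $\lambda,\mu\in A$, put
\[
\|m\|_{\lambda,\mu}=\max_{i,j}\|m_{ij}\|\frac{\mu(\chi_j)}{\lambda(\chi_i)}.
\]
Then $\|mm'\|_{\lambda,\nu}\leq\|m\|_{\lambda,\mu}\|m'\|_{\mu,\nu}$. A matrix over $\gr S$ is \textbf{of type} $(\lambda,\mu)$ if its $(i,j)$ entry is homogeneous of degree $\lambda(\chi_i)/\mu(\chi_j)$. If $\|m\|_{\lambda,\mu}\leq1$, the classes of the entries of $m$ in these degrees form a matrix $\widetilde m$ of type $(\lambda,\mu)$, called the \textbf{reduction} of $m$. Reduction is compatible with products. The integral equations of $H$ can be chosen homogeneous for the action of $T\times T$, so $m\in H(S)$ implies $\widetilde m\in H(\gr S)$.

\begin{Lema}\label{Le_dist}
There is a constant $\kappa\geq1$ such that, for all $g,g'\in H(\Omega)$ and $\lambda,\mu\in A$,
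\[
\kappa^{-1}d(g\lambda,g'\mu)\leq\log\|g^{-1}g'\|_{\lambda,\mu}\leq\kappa\, d(g\lambda,g'\mu).
\]
In particular, $g\mu=\lambda$ if and only if $\|g\|_{\lambda,\mu}\leq1$.
\end{Lema}
\begin{proof}
For the elements in (B1) one has $\|g'\|_{\lambda,\lambda}\leq1$ and $\|g''\|_{\lambda,\mu}\leq1$. By submultiplicativity, the middle term depends only on the two points. By (B2) we may then assume $g=g'=1$. The middle term becomes $\max_i\log(\mu(\chi_i)/\lambda(\chi_i))$. This is comparable to $d(\lambda,\mu)$, because the $\chi_i$ span $X\otimes\mathbb{R}$ and have sum zero.
\end{proof}

List the positive roots as $\alpha_1,\ldots,\alpha_M$ by nondecreasing height. An element of $N$ is written uniquely as $u=\prod_i x_{\alpha_i}(u_i)$, and we give the coordinate $u_i$ the weight $\alpha_i$. The group law has the form
\begin{equation}\label{eq_law}
(uv)_i=u_i+v_i+P_i(u,v).
\end{equation}
Here $P_i$ is an integral polynomial of weight $\alpha_i$ in the coordinates of index less than $i$, and it vanishes if $u=1$ or $v=1$. The subgroup $N_w=N\cap w^{-1}Nw$ is defined by $u_i=0$ for those $i$ for which $w\alpha_i$ is negative.

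The $(i,j)$ entry of $u$ is an integral polynomial of weight $\chi_i-\chi_j$ in the coordinates. Conversely, each coordinate is an integral polynomial of the corresponding weight in the entries. Therefore the group
\[
N^\lambda(S)=\{u\in N(S)\mid \|u_i\|\leq\lambda(\alpha_i)\textnormal{ for all }i\}
\]
is also defined by $\|u\|_{\lambda,\lambda}\leq1$, and reduction can be computed on coordinates. For $t\geq1$ define $\lambda_t\in A$ by $\lambda_t(\alpha)=t^{\mathrm{ht}(\alpha)}\lambda(\alpha)$ for all roots $\alpha$. A nonzero entry of $u-1$ has a weight of height at least one. Hence
\begin{equation}\label{eq_push}
u\in N(S),\quad\|u\|_{\lambda,\lambda}\leq t\quad\Longrightarrow\quad u\in N^{\lambda_t}(S).
\end{equation}

\begin{Lema}\label{Le_Bru}
Every $h\in H(\kk)$ of type $(\lambda,\mu)$ is a product of reductions $h=\widetilde y\,\widetilde g\,\widetilde{y}'$, where $y\in N^\lambda(K)$, $y'\in N^\mu(K)$, and $g\in\NN(K)$ satisfies $g\mu=\lambda$.
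\end{Lema}
\begin{proof}
Let $F$ be the fraction field of $\kk$, and let $F'$ be the fraction field of the group ring $F[\Rp]$. Let $\gamma:F\lra F'$ be the homomorphism with $\gamma(a)=[r]a$ for $a\in\kk_r$. Conversely, any $a\in F$ with $\gamma(a)=[r]a$ lies in $\kk_r$. Indeed, write $a=b/c$ with $b,c\in\kk$ and compare coefficients in $\gamma(b)c=[r]b\gamma(c)$. This gives $b_{rs}c=bc_s$ for all $s$, so $a=b_{rs}/c_s$ whenever $c_s\neq0$.

Write $h=utwu'$ in Bruhat normal form over $F$. Thus $u\in N(F)$, $t\in T(F)$, and $u'\in N(F)$ is such that $wu'w^{-1}$ lies in the opposite unipotent group. View the elements of $A$ as points of $T(F')$. Then
\[
\gamma(h)=\lambda h\mu^{-1}=(\lambda u\lambda^{-1})\,(\lambda t(w\mu)^{-1})\,w\,(\mu u'\mu^{-1}).
\]
By uniqueness of the normal form, $u_i$, $u'_i$ and $\chi(t)$ are homogeneous elements of $\kk$, of degrees $\lambda(\alpha_i)$, $\mu(\alpha_i)$ and $\lambda(\chi)/(w\mu)(\chi)$. Lift the coordinates of $u$ and $u'$ to $K$, and lift $\chi(t)$ for $\chi$ in a basis of $X$. This gives $y$, $y'$ and $g$.
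\end{proof}

\subsection{Parameters}\label{Sub_par}

\begin{Def}
A \textbf{parameter} is a pair $(\lambda,\rho)$, where $\lambda\in A$ and $\rho\in N(C)$ is of type $(\lambda,\lambda)$ and satisfies $\Delta\rho=(\rho\otimes1)(1\otimes\rho)$. An \textbf{isomorphism} from $(\mu,\sigma)$ to $(\lambda,\rho)$ is an element $h\in H(\kk)$ of type $(\lambda,\mu)$ such that $\rho=h\sigma h^{-1}$ in $H(C)$.
\end{Def}

The equation for $\rho$ says that it is a homomorphism $\Spec C\lra N_\kk$. In coordinates, the conditions are
\begin{equation}\label{eq_par}
\rho_i\in C_{\lambda(\alpha_i)}\quad\textnormal{and}\quad\partial\rho_i=-P_i(\rho\otimes1,1\otimes\rho),\qquad1\leq i\leq M.
\end{equation}

For $v\in H(\Omega)$ put $c(v)=v_{(1)}^{-1}v_{(2)}\in H(R)$. Then $c(v)_{(13)}=c(v)_{(12)}c(v)_{(23)}$, and
\begin{equation}\label{eq_cob}
c(gvy)=y_{(1)}^{-1}\,c(v)\,y_{(2)}\qquad\textnormal{for }g\in H(K),\ y\in H(\Omega).
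\end{equation}
If $v\in N(\Omega)$, then by (\ref{eq_law})
\begin{equation}\label{eq_Q}
c(v)_i=\partial v_i+Q_i,\qquad\textnormal{where $Q_i$ depends only on }v_1,\ldots,v_{i-1}.
\end{equation}

\begin{Def}
An element $v\in N(\Omega)$ is \textbf{$\lambda$-admissible} if $c(v)\in N^\lambda(R)$. In this case the reduction $\rho$ of $c(v)$ gives a parameter, and we say that $v$ \textbf{realizes} $(\lambda,\rho)$.
\end{Def}

\begin{Lema}\label{Le_ex}
\begin{description}
\item[(i)] If $\rho_1,\ldots,\rho_{i-1}$ satisfy the first $i-1$ conditions in (\ref{eq_par}), then the solutions $\rho_i$ of the $i$-th condition form a coset of $\EE_{\lambda(\alpha_i)}$. In particular, a solution exists.
\item[(ii)] Every parameter $(\lambda,\rho)$ is realized by an element of $N(\Omega)$. If $\rho\in N_w(C)$, this element can be chosen in $N_w(\Omega)$.
\end{description}
\end{Lema}
\begin{proof}
We proceed by induction on $i$. Assume that $v_1,\ldots,v_{i-1}$ have been chosen so that, for $j<i$, the element $c(v)_j$ has norm at most $\lambda(\alpha_j)$ and class $\rho_j$ in that degree. Put $r=\lambda(\alpha_i)$. The $i$-th coordinate of the cocycle identity for $c(v)$ reads
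\[
\partial Q_i=-P_i\bigl(c(v)_{(12)},c(v)_{(23)}\bigr).
\]
So $\|\partial Q_i\|\leq r$, and the class of $\partial Q_i$ in degree $r$ is the right hand side of the equation in (\ref{eq_par}). By Lemma \ref{Le_add} (ii), there is $a\in\Omega$ with $\|Q_i-\partial a\|\leq r$. The class of $Q_i-\partial a$ is a solution, and (i) follows from Lemma \ref{Le_add} (iii).

Now let $\rho_i$ be any solution and lift it to $z\in R$ with $\|z\|\leq r$. Then $\|\partial(z-Q_i)\|<r$. By Lemma \ref{Le_add} (ii), there is $v_i$ with $\|z-Q_i-\partial v_i\|<r$, so $c(v)_i$ has class $\rho_i$. This completes the induction.

If $\rho\in N_w(C)$, we can take $v_i=0$ whenever $w\alpha_i$ is negative. Indeed, at such a step $Q_i=0$, because $N_w$ is a subgroup, and also $\rho_i=0$.
\end{proof}

\begin{Lema}\label{Le_un}
If $v$ and $v'$ realize the same parameter $(\lambda,\rho)$, then $v=gv'y$ for some $g\in N(K)$ and $y\in N^\lambda(\Omega)$ with $\widetilde y=1$.
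\end{Lema}
\begin{proof}
By (\ref{eq_cob}), any such $gv'y$ again realizes $(\lambda,\rho)$. Assume that $v_j=v'_j$ for $j<i$. By (\ref{eq_Q}),
\[
\|\partial(v_i-v'_i)\|=\|c(v)_i-c(v')_i\|<\lambda(\alpha_i).
\]
By Lemma \ref{Le_add} (i), we can write $v_i-v'_i=a+b$ with $a\in K$ and $|b|<\lambda(\alpha_i)$. Replace $v'$ by $x_{\alpha_i}(a)v'x_{\alpha_i}(b)$. By (\ref{eq_law}), the first $i$ coordinates of $v$ and $v'$ now agree. After $M$ steps we have $v=v'$.
\end{proof}

\subsection{The completed building}

Let $\widehat\BB$ be the closure of $\BB(K)$ in $\BB(\Omega)$. The completeness in the next lemma also follows from \cite[\S7.5]{BT}. What we need in addition is the description of the points.

\begin{Lema}\label{Le_comp}
The space $\widehat\BB$ is complete, and its points are exactly the points $v\lambda$ with $\lambda\in A$ and $v$ a $\lambda$-admissible element.
\end{Lema}
\begin{proof}
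Let $v$ be $\lambda$-admissible and let $t>1$. Then $v$ realizes $(\lambda_t,1)$, and so does the identity. By Lemma \ref{Le_un}, $v\lambda_t\in N(K)\lambda_t\subseteq\BB(K)$. Letting $t\to1$, we obtain $v\lambda\in\widehat\BB$.

It remains to show that every Cauchy sequence in $\BB(K)$ converges to a point of this form. By (B3), write its terms as $u^{(j)}\lambda^{(j)}$ with $u^{(j)}\in N(K)$. The elements of $N$ have diagonal entries equal to $1$, so Lemma \ref{Le_dist} shows that the $\lambda^{(j)}$ form a Cauchy sequence in $A$. Replacing them by their limit $\lambda$ gives an equivalent Cauchy sequence.

By Lemma \ref{Le_dist} and (\ref{eq_push}), there are numbers $t_j$ decreasing to $1$ such that
\[
(u^{(j)})^{-1}u^{(j')}\in G_j:=N^{\lambda_{t_j}}(\Omega)\qquad\textnormal{for }j'\geq j.
\]
Thus the cosets $u^{(j)}G_j$ form a decreasing sequence. We construct a common element $v$ one coordinate at a time. Assume that each coset contains an element with initial coordinates $v_1,\ldots,v_{i-1}$. By (\ref{eq_law}), the $i$-th coordinates of such elements of $u^{(j)}G_j$ form a closed ball in $\Omega$ of radius $\lambda_{t_j}(\alpha_i)$. These balls decrease with $j$, and we choose $v_i$ in their intersection.

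We now have $u^{(j)}\lambda_{t_j}=v\lambda_{t_j}$, so the sequence converges to $v\lambda$. Also,
\[
c(v)=c\bigl((u^{(j)})^{-1}v\bigr)\in N^{\lambda_{t_j}}(R)
\]
for all $j$. Hence $v$ is $\lambda$-admissible.
\end{proof}

For $x\in\widehat\BB$ let $P_x$ be its stabilizer in $H(K)$. The following result is due to Bruhat and Tits \cite[\S8.2]{BT}. We include a proof in our notation.

\begin{Lema}\label{Le_max}
The map $x\mapsto P_x$ is a bijection from $\widehat\BB$ to the set of maximal bounded subgroups of $H(K)$.
\end{Lema}
\begin{proof}
By Lemma \ref{Le_dist}, a subgroup is bounded if and only if it has bounded orbits. So each $P_x$ is bounded, and by (B4) each bounded subgroup lies in some $P_x$. It suffices to prove that $P_x\not\subseteq P_y$ for $x\neq y$.

Choose $\varepsilon>0$ such that for any $\lambda,\mu\in A$ with $d(\lambda,\mu)\geq d(x,y)/2$ there is a root $\alpha$ with $\lambda(\alpha)\geq e^{3\varepsilon}\mu(\alpha)$. Choose $\eta>0$ smaller than $d(x,y)/4$ and $\varepsilon/2\kappa$. After translating by an element of $H(K)$, we may assume by (B2) that $x$ and $y$ are within distance $\eta$ of points $\lambda,\mu\in A$. Take $\alpha$ as above. Since $\Gamma$ is dense, there is $a\in K$ with
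\[
e^{-2\varepsilon}\lambda(\alpha)\leq|a|\leq e^{-\varepsilon}\lambda(\alpha).
\]
Put $g=x_\alpha(a)$. The nonzero entries of $g-1$ are integer multiples of $a^j$ in positions of weight $j\alpha$, with $j\geq1$. As $x_\alpha$ is a closed immersion over $\Z$, the element $a$ is an integral combination of the entries of weight $\alpha$. Hence
\[
\|g-1\|_{\lambda,\lambda}\leq e^{-\varepsilon}\qquad\textnormal{and}\qquad\|g\|_{\mu,\mu}\geq e^{\varepsilon}.
\]
Write $x=f\nu$ with $f\in H(\Omega)$ and $\nu\in A$. By Lemma \ref{Le_dist}, $\|f^{-1}gf-1\|_{\nu,\nu}\leq e^{2\kappa\eta-\varepsilon}<1$, so $g\in P_x$. If $g$ fixed $y$, the same lemma would give $\|g\|_{\mu,\mu}\leq e^{2\kappa\eta}<e^\varepsilon$, a contradiction.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{Teo_1}}

The main step is to lift isomorphisms of parameters to $H(K)$.

\begin{Prop}\label{Pr_main}
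Let $v$ and $v'$ realize $(\lambda,\rho)$ and $(\mu,\sigma)$ respectively. The map sending $g$ to the reduction of $v^{-1}gv'$ is a surjection from
\[
\{g\in H(K)\mid gv'\mu=v\lambda\}
\]
onto the set of isomorphisms from $(\mu,\sigma)$ to $(\lambda,\rho)$.
\end{Prop}
\begin{proof}
Let $g$ be in this set and put $m=v^{-1}gv'$. Then $m\mu=\lambda$, so $\|m\|_{\lambda,\mu}\leq1$. From $vm=gv'$ and (\ref{eq_cob}) we obtain
\[
c(v)\,m_{(2)}=m_{(1)}\,c(v').
\]
Both $m_{(1)}$ and $m_{(2)}$ reduce to $\widetilde m\in H(\kk)$. Hence $\rho\widetilde m=\widetilde m\sigma$, and $\widetilde m$ is an isomorphism.

Call an isomorphism \emph{liftable} if it is obtained in this way. A composition of liftable isomorphisms is liftable. By Lemma \ref{Le_un}, the identity of a parameter is liftable for any two realizations. So liftability does not depend on the choice of $v$ and $v'$.

Take an isomorphism $h$ and write $h=\widetilde y\,\widetilde g\,\widetilde y'$ as in Lemma \ref{Le_Bru}. The element $vy$ realizes $(\lambda,\widetilde y^{-1}\rho\widetilde y)$. The isomorphism $\widetilde y$ from this parameter to $(\lambda,\rho)$ is lifted by $1\in H(K)$. The same argument applies to $\widetilde y'$. We may therefore assume that $h=\widetilde g$, where $g\in T(K)w$ and $g\mu=\lambda$.

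Now both $\sigma$ and $h\sigma h^{-1}=\rho$ lie in $N(C)$, so $\sigma\in N_w(C)$. By Lemma \ref{Le_ex} (ii), we may choose $v'\in N_w(\Omega)$. Then $gv'g^{-1}$ lies in $N(\Omega)$, and its cocycle is $gc(v')g^{-1}$. Hence it realizes $(\lambda,\rho)$, and we may take it as $v$. With these choices $gv'\mu=v\lambda$ and $v^{-1}gv'=g$, so $h$ is liftable.
\end{proof}

Given a parameter $(\lambda,\rho)$, choose a realization $v$ by Lemma \ref{Le_ex} and consider the point $x=v\lambda$. By Lemma \ref{Le_comp}, it lies in $\widehat\BB$, and every point of $\widehat\BB$ arises in this way. By Proposition \ref{Pr_main}, two such points are in the same $H(K)$-orbit if and only if the parameters are isomorphic. By Lemma \ref{Le_max}, these orbits correspond to the conjugacy classes of maximal bounded subgroups. This is the required bijection.

Taking $v'=v$ in Proposition \ref{Pr_main}, we see that reduction maps $P_x$ onto the automorphism group of $(\lambda,\rho)$. The kernel is the congruence subgroup
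\[
\{g\in H(K)\mid\|v^{-1}gv-1\|_{\lambda,\lambda}<1\}.
\]
Finally, $x$ is the only fixed point of $P_x$ by Lemma \ref{Le_max}. It lies in $\BB(K)$ if and only if its orbit meets $A$. This means that $(\lambda,\rho)$ is isomorphic to some $(\mu,1)$, which holds if and only if $\rho=1$. \qed

\subsection{Proof of Theorem \ref{Teo_2}}

The angular component induces a homomorphism of $k$-algebras $\kk\lra k$. For a graded $\kk$-module $V$ put $\overline V=V\otimes_\kk k$. Since $V$ has a homogeneous basis, $\overline V$ is graded by $\Lambda$, and
\begin{equation}\label{eq_bar}
V_r\lra\overline V_{\delta}\quad\textnormal{is bijective, where $\delta$ is the class of $r$ in $\Lambda$.}
\end{equation}
In particular $\overline\EE=E$.

Put $U=\Spec\overline C$. This group scheme is pro-unipotent by Lemma \ref{Le_uni}. The grading defines an action of $D$ on $U$, such that $f(aua^{-1})=\delta(a)f(u)$ for $f\in\overline C_\delta$ and points $a$ of $D$. Let $\GG=U\rtimes D$.

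Call a homomorphism $\varphi:\GG\lra H_k$ \emph{standard} if it maps $U$ to $N$ and $D$ to $T$. A point $\lambda\in A$ induces a map $X\lra\Lambda$, hence a homomorphism $\overline\lambda:D\lra T_k$. Every homomorphism $D\lra T_k$ has this form, because $X$ is free. A standard homomorphism extending $\overline\lambda$ is the same as a homomorphism $U\lra N_k$ whose $i$-th coordinate has degree $\lambda(\alpha_i)$ modulo $\Gamma$. By (\ref{eq_par}) and (\ref{eq_bar}), these correspond bijectively to the parameters $(\lambda,\rho)$.

An element $h\in H(k)$ conjugates $\overline\mu$ to $\overline\lambda$ if and only if $h_{ij}=0$ whenever $\lambda(\chi_i)/\mu(\chi_j)\notin\Gamma$. By (\ref{eq_bar}), such an $h$ comes from a unique matrix of type $(\lambda,\mu)$ over $\kk$. This matrix lies in $H(\kk)$, because the equations of $H$ are homogeneous. For the same reason, it is an isomorphism of parameters exactly when $h$ conjugates the corresponding standard homomorphisms.

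Let $\varphi$ factor through a Borel subgroup defined over $k$. After conjugating by $H(k)$, we may assume that this subgroup is $B_k$. Then $\varphi(U)\subseteq N_k$, since $U$ has no nontrivial characters. The group $N_k$ has a $T$-stable central filtration whose quotients are root groups, and $H^1(D,\cdot)$ vanishes on linear representations of $D$. Hence $\varphi|_D$ is conjugate by $N(k)$ to a homomorphism into $T_k$. So $\varphi$ is conjugate to a standard homomorphism. The first two assertions now follow from Theorem \ref{Teo_1}.

Assume that $K$ is algebraically closed. Then the tensor product norm on any tensor product of two valued field extensions of $K$ is multiplicative (\cite{Poi}; see also \cite{BY}). Hence a product of nonzero homogeneous elements of $C$ is nonzero. By (\ref{eq_bar}), the same holds in $\overline C$. As $\Gamma$ is divisible, $\Lambda$ is torsion free and can be ordered. So $\overline C$ and $k[\Lambda]$ are domains. Since $k$ is algebraically closed, $\GG$ is integral. The image of any homomorphism $\GG\lra H_k$ is therefore smooth, connected and solvable, and it lies in a Borel subgroup. \qed

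\subsection{Proof of Theorem \ref{Teo_3}}

By Lemma \ref{Le_add} (iii), $E$ is a graded subspace of $\overline C$. Choose a graded $k$-linear projection $q:\overline C\lra E$. For a homomorphism $\varphi:\GG\lra H_k$, the morphism $\ell\circ\varphi|_U$ is an element of $\hh\otimes_k\overline C$. Put
\[
s=\varphi|_D\qquad\textnormal{and}\qquad\theta=(1\otimes q)(\ell\circ\varphi|_U).
\]
The map $\varphi\mapsto(s,\theta)$ is $H(k)$-equivariant. By Theorem \ref{Teo_2}, it suffices to show that it is a bijection onto the set of pairs satisfying (i) and (ii).

We first consider standard homomorphisms with a fixed $s=\overline\lambda$. Let $\delta_i\in\Lambda$ be the class of $\lambda(\alpha_i)$, and let $X_i\in\hh$ be the tangent vector of $x_{\alpha_i}$. Since $\ell$ is $T$-equivariant, for $u\in N$ we have
\[
\ell(u)=\sum_i\bigl(u_i+L_i(u_1,\ldots,u_{i-1})\bigr)X_i,
\]
where $L_i$ is a polynomial of weight $\alpha_i$. If $\rho_i\in\overline C_{\delta_i}$ are the coordinates of $\varphi|_U$, then
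\[
\theta=\sum_iX_i\otimes\theta_i,\qquad\theta_i=q(\rho_i)+q\bigl(L_i(\rho_1,\ldots,\rho_{i-1})\bigr).
\]
Once $\rho_1,\ldots,\rho_{i-1}$ are fixed, $\rho_i$ runs through a coset of $E_{\delta_i}$, by Lemma \ref{Le_ex} (i). So $\theta_i$ takes each value in $E_{\delta_i}$ exactly once. This proves that
\begin{equation}\label{eq_bij}
\{\textnormal{standard $\varphi$ extending }s\}\lra\bigoplus_i X_i\otimes E_{\delta_i},\qquad\varphi\mapsto\theta,
\end{equation}
is a bijection.

Moreover, if $\theta\in\Lie(N_w)\otimes E$, then $\varphi(U)\subseteq N_w$. Indeed, let $w\alpha_i$ be negative, and assume that $\rho_j=0$ for all $j<i$ with $w\alpha_j$ negative. The root $\alpha_i$ is not a sum of roots of $N_w$, so both $P_i$ and $L_i$ vanish on the earlier coordinates. Then $\rho_i\in E$ by (\ref{eq_par}), and $\rho_i=\theta_i=0$.

Every $\varphi$ is conjugate to a standard one, so its pair satisfies (i) and (ii). Conversely, let $(s,\theta)$ satisfy (i) and (ii). The Borel subgroups as in (ii) form a nonempty closed subset of the flag variety, which is stable under the torus $s(D)$. By Borel's fixed point theorem, one of them contains $s(D)$. After conjugation we may assume that it is $B_k$ and that $s(D)\subseteq T_k$. By (\ref{eq_bij}), the pair comes from a homomorphism.

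To prove injectivity, let $\varphi$ and $\varphi'$ be standard, and let $h\in H(k)$ carry $(s',\theta')$ to $(s,\theta)$. We must show that $h$ carries $\varphi'$ to $\varphi$. Since $h$ conjugates $s'$ to $s$, it lifts to a homogeneous element of $H(\kk)$. By Lemma \ref{Le_Bru}, we can write $h=ygy'$, where $g\in T(k)w$ and where $y,y'\in N(k)$ centralize $s$ and $s'$ respectively. The homomorphisms $y^{-1}\varphi y$ and $y'\varphi'y'^{-1}$ are again standard, so we may assume that $h=g$. Then $\theta'\in\Lie(N_w)\otimes E$, and hence $\varphi'(U)\subseteq N_w$. Thus $g\varphi'g^{-1}$ is standard, with pair $(s,\theta)$. By (\ref{eq_bij}), it equals $\varphi$.

Finally, let $K_0$ be a countable dense subset of $K$. Then $k$ is countable, so it suffices to show that $\EE_r$ has cardinality $2^{\aleph_0}$ for every $r>0$. Choose numbers $r_j$ strictly decreasing to $r$. Since $\Gamma$ is dense, each closed ball of radius $r_j$ in $K$ contains two disjoint closed balls of radius $r_{j+1}$. The branches of the resulting binary tree give $2^{\aleph_0}$ elements of $\Omega$, at distance at most $r$ from $K$ and at mutual distances greater than $r$. A class in $\EE_r$ is covered by countably many closed balls of radius $r$, so it contains only countably many of these elements. This gives the lower bound.

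For the upper bound, let $\dist(a,K)\leq r$, and choose $b_j\in K_0$ with $|a-b_j|<r_j$. This sequence determines the closed ball of radius $r$ around $a$. That ball is a countable union of open balls of radius $r$, and each of them lies in one class of $\EE_r$. \qed

\begin{Obs}
Let $K=\Cp$, with $H$ as in Theorem \ref{Teo_3}. For $H=\mathrm{PGL}_2$ and $p$ odd, the pairs with $\theta=0$ give the orbits of points of types 2 and 3. The orbits of points of type 4 are indexed by the disjoint union of the projective spaces $\mathbb{P}(E_\delta)$.

For general $H$, take $s$ trivial and fix linearly independent $\xi_1,\ldots,\xi_j$ in the degree one part of $E$. The elements $\theta=\sum Y_i\otimes\xi_i$ with $Y_i\in\Lie N_k$ give conjugate subgroups exactly when the tuples $(Y_i)$ are simultaneously conjugate. So the classification contains that of such tuples, for every $j$. In particular, the centralizer in $H(k)$ of any nilpotent element of $\hh$ is a quotient of a maximal bounded subgroup of $H(\Cp)$.
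\end{Obs}

\subsection{Proof of Corollary \ref{Cor_1}}

We use the tilting equivalence of \cite{Sch}. Let $\Omega^\flat$ be a spherically complete immediate extension of $K^\flat$. Its value group is $p$-divisible and its residue field is perfect. As it has no proper immediate extension, it is perfect. So it is the tilt of a perfectoid extension $\Omega$ of $K$. For suitable elements with $0<|\varpi|=|\varpi^\flat|<1$, there are compatible isomorphisms
\[
\OO_K/\varpi\cong\OO_{K^\flat}/\varpi^\flat\qquad\textnormal{and}\qquad\OO_\Omega/\varpi\cong\OO_{\Omega^\flat}/\varpi^\flat,
\]
which preserve absolute values greater than $|\varpi|$. Hence $\Omega/K$ is immediate. Also, $\Omega$ is spherically complete. Indeed, it is complete, and a decreasing sequence of balls with positive limit radius can, after dropping finitely many terms and applying an affine map, be read in $\OO_\Omega/\varpi$.

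Let $|\varpi|<r<1$. Since $\Gamma$ is dense, an element of $\Omega^{\otimes j}$ has norm less than $r$ if and only if it lies in $a\OO_\Omega^{\otimes j}$ for some $a\in K$ with $|a|<r$. Here the tensor power of $\OO_\Omega$ is taken over $\OO_K$. It follows that the degree $r$ part of $\gr\Omega^{\otimes j}$ is determined by the $\OO_K/\varpi$-algebra $\OO_\Omega/\varpi$. We obtain isomorphisms with the corresponding spaces for $\Omega^\flat/K^\flat$. They respect the maps between tensor powers, and they respect products as long as the degrees stay in $(|\varpi|,1)$.

Multiplication by a homogeneous unit of $\kk\cong\gr K^\flat$ moves any degree into this interval, as close to $1$ as we wish. So these isomorphisms extend to an isomorphism between the graded Hopf algebras of $K$ and $K^\flat$. The parameters and their isomorphisms depend only on this Hopf algebra, and the result follows from Theorem \ref{Teo_1}. \qed

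\end{document}
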